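\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cros}{cros}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ndes}{ndes}
\DeclareMathOperator{\fmax}{fmax}
\DeclareMathOperator{\MAD}{MAD}
\newcommand{\pat}[2]{(#1\textup{-}#2)}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Der}{\mathfrak{D}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Per}{\mathfrak{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\slot}{{\diamond}}

\title{The $q$-tangent and $q$-secant identities via Rothe diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

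\begin{document}

\begin{abstract}
Shin and Zeng showed that the enumerators of permutations and of derangements
by inversions, signed according to the number of excedances, are
$q$-analogues of the tangent and secant numbers. We prove both identities by
one short argument. The diagram of a permutation is built by adding a row and
then a column. Each of the two lines receives a rook or does not, and two of
the four resulting cases cancel. No continued fraction and no auxiliary
permutation statistic is needed. With other weights, the same construction
gives the formulae of Josuat-Verg\`es and the results of Shin and Zeng on two
quintuple statistics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The expansion
\[
\tan t+\sec t=\sum_{n\ge0}E_n\frac{t^n}{n!}
=1+t+\frac{t^2}{2!}+2\frac{t^3}{3!}+5\frac{t^4}{4!}+16\frac{t^5}{5!}+\cdots
\]
defines the \emph{tangent numbers} ($n$ odd) and the \emph{secant numbers}
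($n$ even). Write $\Sym_n$ for the symmetric group on $\{1,\dots,n\}$. By a
theorem of Andr\'e~\cite{And79}, $E_n$ is the size of the set $\Alt_n$ of all
$\sigma\in\Sym_n$ with $\sigma_1>\sigma_2<\sigma_3>\cdots$.

Let $\exc\sigma$, $\wex\sigma$ and $\fix\sigma$ count the indices $i$ with
$\sigma_i>i$ (\emph{excedances}), $\sigma_i\ge i$ and $\sigma_i=i$,
respectively, and let $\Der_n=\{\sigma\in\Sym_n:\fix\sigma=0\}$. Identities
going back to Euler~\cite{Eul55} and Roselle~\cite{Ros68} say that the sum of
$(-1)^{\exc\sigma}$ is zero or a signed tangent number when taken over
$\Sym_n$, and zero or a signed secant number when taken over $\Der_n$. Foata
and Han~\cite{FH10} refined these identities by the major index. Two other
refinements use the numbers of \emph{inversions}, \emph{crossings} and
\emph{nestings},
\begin{align*}
\inv\sigma&=\#\{(i,j): i<j,\ \sigma_i>\sigma_j\},\\
\cros\sigma&=\#\{(i,j): i<j\le\sigma_i<\sigma_j
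   \text{ or }\sigma_i<\sigma_j<i<j\},\\
\nest\sigma&=\#\{(i,j): i<j\le\sigma_j<\sigma_i
   \text{ or }\sigma_j<\sigma_i<i<j\},
\end{align*}
together with three pattern statistics:
\begin{align*}
\pat{31}{2}\sigma&=\#\{(i,j): j>i+1,\ \sigma_i>\sigma_j>\sigma_{i+1}\},\\
\pat{2}{31}\sigma&=\#\{(i,j): j<i<n,\ \sigma_i>\sigma_j>\sigma_{i+1}\},\\
\pat{2}{13}\sigma&=\#\{(i,j): j<i<n,\ \sigma_i<\sigma_j<\sigma_{i+1}\}.
\end{align*}
In each pattern we call $\sigma_j$ the \emph{middle letter}. Following
\cite{SZ10}, put
\[
E_n(p,q)=
\begin{cases}
\sum_{\sigma\in\Alt_n}p^{\pat{2}{13}\sigma}q^{\pat{31}{2}\sigma}
   &\text{for $n$ odd},\\[3pt]
\sum_{\sigma\in\Alt_n}p^{\pat{2}{31}\sigma}q^{\pat{31}{2}\sigma}
   &\text{for $n$ even}.
\end{cases}
\]
The first of the two refinements appeared in \cite{JV10}.

\begin{thm}[Josuat-Verg\`es]\label{thm:JV}
Let $n\ge1$. Then
\begin{align}
\sum_{\sigma\in\Sym_n}(-1)^{\wex\sigma}q^{\cros\sigma}
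&=\begin{cases}
(-1)^{(n+1)/2}E_n(1,q)&\text{for $n$ odd},\\
0&\text{for $n$ even},
\end{cases}\label{eq:JV1}\\
\sum_{\sigma\in\Der_n}(-1/q)^{\exc\sigma}q^{\cros\sigma}
&=\begin{cases}
0&\text{for $n$ odd},\\
(-1/q)^{n/2}E_n(1,q)&\text{for $n$ even}.
\end{cases}\label{eq:JV0}
\end{align}
\end{thm}

The second is \cite[Theorem~3]{SZ10}, and our purpose is to give it a simpler
proof.

\begin{thm}[Shin--Zeng]\label{thm:SZ}
Let $n\ge1$. Then
\begin{align}
\sum_{\sigma\in\Sym_n}(-1/q)^{\exc\sigma}q^{\inv\sigma}
&=\begin{cases}
(-1)^{(n-1)/2}E_n(q^2,q)&\text{for $n$ odd},\\
0&\text{for $n$ even},
\end{cases}\label{eq:SZ1}\\
\sum_{\sigma\in\Der_n}(-1)^{\exc\sigma}q^{\inv\sigma}
&=\begin{cases}
0&\text{for $n$ odd},\\
(-q)^{n/2}E_n(q^2,q)&\text{for $n$ even}.
\end{cases}\label{eq:SZ0}
\end{align}
\end{thm}

The proofs known to us all evaluate the right-hand sides by the encoding of
Fran\c{c}on and Viennot~\cite{FV79}, and so do we. Most of the work lies on
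the left-hand sides. Shin and Zeng apply the Foata--Zeilberger
bijection~\cite{FZ90}, divide the inversions into four classes, and express
these through nestings and heights. This yields a continued fraction, which
they transform by two contraction formulae to reach \eqref{eq:SZ1}.
Elizalde~\cite[Section~3.1]{Eli18}, using a pictorial form of the encoding of
Biane~\cite{Bia93}, gets that continued fraction more quickly from five types
of diagonal squares, but the contractions remain to be done. Yan, Zhou and
Lin~\cite{YZL19} prove \eqref{eq:SZ1} without contractions, by an encoding
that reads the position $k$ together with the value $k+1$; this shift occurs
also in \cite{SZ12,CEKS13}. They invert their encoding by two algorithms,
compute its heights from crossings and nestings, and quote from \cite{SZ10} a
formula for $\inv$ in terms of these statistics. They do not treat
\eqref{eq:SZ0}.

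We borrow the shift, and we borrow from \cite{JV10} the idea of cancelling the
level steps of a path. The simplification comes from counting inversions as
\emph{cells} of the Rothe diagram (see \cite[\S5.1.1]{Knu98}). As in the
$q$-rook theory of Garsia and Remmel~\cite{GR86}, a new row or column with $r$
available cells contributes $q^r$ if it stays empty, and $1+q+\dots+q^{r-1}$
if it receives a rook. This rule makes no reference to the diagonal, so it
holds with or without the shift. Both left-hand sides can therefore be read
from one $2\times2$ table, in which the cancellation is visible. Crossings,
nestings, the decomposition of $\inv$, the inverse algorithms and the
continued fractions all disappear from the proof.

Sections~\ref{sec:alt} and~\ref{sec:rook} contain one lemma for each side of
Theorem~\ref{thm:SZ}, and Section~\ref{sec:proof} compares the two. These
sections use no outside result. Section~\ref{sec:more}, which is not needed
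for Theorem~\ref{thm:SZ}, changes the weights to obtain Theorem~\ref{thm:JV}
and the general expansions of \cite{SZ10}.

\section{Paths for the $(p,q)$-tangent and secant numbers}\label{sec:alt}

We treat the tangent case $\e=1$ and the secant case $\e=0$ together, and put
\[
m=n-\e,\qquad [r]_{p,q}=\sum_{j=1}^{r}p^{r-j}q^{j-1},\qquad [r]_q=[r]_{1,q}.
\]

A \emph{Motzkin path} of length $m$ is a sequence of nonnegative integers
$0=h_0,h_1,\dots,h_m=0$, its \emph{heights}, with $|h_k-h_{k-1}|\le1$. Give a
step from $h$ to $h+1$, $h$ or $h-1$ the weight $a_h$, $b_h$ or $c_h$,
respectively, and give a path the product of the weights of its steps. A path
goes from $h-1$ to $h$ as often as it goes from $h$ to $h-1$. Hence the total
weight of the paths of length $m$ depends only on the sequences $b_h$ and
$\lambda_h=a_{h-1}c_h$; we denote it by $M_m(b_h;\lambda_h)$. A path without
level steps has $m/2$ up steps, so
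\begin{equation}\label{eq:scale}
M_m(0;z\lambda_h)=
\begin{cases}
z^{m/2}M_m(0;\lambda_h)&\text{for $m$ even},\\
0&\text{for $m$ odd}.
\end{cases}
\end{equation}

The next lemma is equivalent to \cite[Theorem~4]{SZ10}. We prove it by the
insertion procedure of~\cite{FV79}.

\begin{lem}\label{lem:alt}
If $m$ is even, then $E_n(p,q)=M_m\bigl(0;\,[h]_{p,q}[h+\e]_{p,q}\bigr)$.
\end{lem}

\begin{proof}
When $\e=0$, append the letter $m+1$ to each $\sigma\in\Alt_m$; this changes
neither $\pat{31}{2}$ nor $\pat{2}{31}$. In both cases we then count words of
$\Alt_{m+1}$, required to end with $m+1$ if $\e=0$. A permutation lies in
$\Alt_{m+1}$ exactly when each letter is a \emph{valley} (it has two larger
neighbours) or a \emph{peak} (it has no larger neighbour).

At stage $k=0,1,\dots,m$, hide each maximal factor of letters greater than $k$
under a \emph{slot} $\slot$. From stage $k-1$ to stage $k$, one slot becomes
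$\slot k\slot$ if $k$ is a valley, and $k$ if $k$ is a peak. For instance,
$32514$ gives
\[
\slot,\qquad \slot1\slot,\qquad \slot2\slot1\slot,\qquad
32\slot1\slot,\qquad 32\slot14 .
\]
Conversely, any $m$ such substitutions leading from $\slot$ to a word with one
slot determine an element of $\Alt_{m+1}$, by writing $m+1$ in that slot. It
ends with $m+1$ exactly when the rightmost slot is never turned into a peak.
So, when there are $h+1$ slots, a valley can go into any of $r=h+1$ slots and
raises $h$ by one. If $h\ge1$, a peak can go into any of the first $r=h+\e$
slots and lowers $h$ by one.

Suppose that $k$ goes into the $j$th slot, and consider the patterns with
middle letter $k$.
\begin{itemize}
\item Those of type $\pat{31}{2}$ correspond to the right ends of the $j-1$
earlier slots.
\item If $\e=1$, those of type $\pat{2}{13}$ correspond to the left ends of
the $h+1-j=r-j$ later slots.
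\item If $\e=0$, those of type $\pat{2}{31}$ correspond to the right ends of
the slots lying to the right of $k$ after the substitution, except the last
slot, which ends the word. Their number is $h+1-j$ for a valley and $h-j$ for
a peak, hence again $r-j$.
\end{itemize}
Summing $p^{r-j}q^{j-1}$ over $j$ gives $a_h=[h+1]_{p,q}$ and
$c_h=[h+\e]_{p,q}$. There are no level steps.
\end{proof}

\section{Counting permutations by rows and columns}\label{sec:rook}

Let $\Per_n=\Sym_n$ if $\e=1$, and $\Per_n=\Der_n$ if $\e=0$.

\begin{lem}\label{lem:rook}
For every $n\ge1$,
\[
\sum_{\sigma\in\Per_n}(xq^{-\e})^{\exc\sigma}q^{\inv\sigma}
=M_m\bigl((1+x)q^h[h+\e]_q;\ xq^{2h-1}[h]_q[h+\e]_q\bigr).
\]
\end{lem}

\begin{proof}
Represent $\sigma$ by rooks in the cells $(i,\sigma_i)$ of an $n\times n$
matrix. \emph{Mark} every cell that has no rook in it, none to its left in its
row, and none above it in its column. The cell $(i,\sigma_l)$ is marked if and
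only if $i<l$ and $\sigma_i>\sigma_l$. Thus there are $\inv\sigma$ marks, and
we give each the weight $q$.

We place the rooks while enlarging a rectangle in the top left corner, one row
or column at a time. A cell of a new row (resp.\ column) is \emph{available}
if its column (resp.\ row) holds no rook so far. If the new line has $r$
available cells, then
\begin{itemize}
\item leaving it empty marks these $r$ cells, which gives the weight $q^r$;
\item putting a rook in the $j$th of them marks the first $j-1$, which gives
the total weight $[r]_q$.
\end{itemize}

Let $R_k$ be the rectangle with $k$ rows and $k+\e$ columns. Step $k$ passes
from $R_{k-1}$ to $R_k$ by adding first row $k$ and then column $k+\e$.
Suppose that $R_{k-1}$ has $h$ empty rows, and hence $h+\e$ empty columns.

The new row has $h+\e$ available cells. None of them gives an excedance, and
none is on the diagonal if $\e=0$. The new column has $h$ available cells if
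the row received a rook. Otherwise it has $h+1$, and a rook may use the first
$h+\e$ of them, because for $\e=0$ the last one is the forbidden cell $(k,k)$.
Every permitted rook in the new column is an excedance and carries the factor
$xq^{-\e}$. The four cases, with their weights and their effect on $h$, are
therefore
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&\text{column empty}&\text{rook in column}\\ \hline
\text{row empty}&q^{h+\e}\cdot q^{h+1}&q^{h+\e}\cdot xq^{-\e}[h+\e]_q\\
&(h\to h+1)&(h\to h)\\ \hline
\text{rook in row}&[h+\e]_q\cdot q^{h}&[h+\e]_q\cdot xq^{-\e}[h]_q\\
&(h\to h)&(h\to h-1)
\end{array}
\end{equation}

We start from $R_0$ with $h=0$. Each placement of nonattacking rooks on $R_m$,
off the diagonal if $\e=0$, arises from exactly one sequence of choices. The
elements of $\Per_n$ correspond to the placements with no empty row, that is,
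with final value $h=0$. Indeed, $R_m$ is the whole matrix if $\e=0$. If $\e=1$
it lacks only row $n$, whose rook is forced and adds neither a mark nor an
excedance. Our sum is thus a sum over Motzkin paths of length $m$, and
\eqref{eq:table} gives
\[
a_h=q^{2h+1+\e},\qquad b_h=(1+x)q^h[h+\e]_q,\qquad
c_h=xq^{-\e}[h]_q[h+\e]_q.\qedhere
\]
\end{proof}

\begin{ex}
Take $\e=1$ and $\sigma=53214$. On the left, $k$ and $k'$ label the row and
the column added at step $k$. On the right are the rooks $\bullet$ and the
marks $\times$.
\[
\begin{array}{|c|c|c|c|c|}\hline
1&1'&2'&3'&4'\\ \hline
2&2&2'&3'&4'\\ \hline
3&3&3&3'&4'\\ \hline
4&4&4&4&4'\\ \hline
&&&&\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|c|}\hline
\times&\times&\times&\times&\bullet\\ \hline
\times&\times&\bullet&&\\ \hline
\times&\bullet&&&\\ \hline
\bullet&&&&\\ \hline
&&&\bullet&\\ \hline
\end{array}
\]
The heights are $0,1,1,1,0$. The four steps create $2,3,2,0$ marks, and
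$\inv\sigma=7$.
\end{ex}

\section{The proof of Theorem~\ref{thm:SZ}}\label{sec:proof}

Put $x=-1$ in Lemma~\ref{lem:rook}, so that the level steps have weight zero.
Since $[r]_{q^2,q}=q^{r-1}[r]_q$, we get
\[
\sum_{\sigma\in\Per_n}(-q^{-\e})^{\exc\sigma}q^{\inv\sigma}
=M_m\bigl(0;\,-q^{1-\e}\,[h]_{q^2,q}[h+\e]_{q^2,q}\bigr).
\]
By \eqref{eq:scale} and Lemma~\ref{lem:alt}, this is $0$ for $m$ odd and
$(-q^{1-\e})^{m/2}E_n(q^2,q)$ for $m$ even. The case $\e=1$ is \eqref{eq:SZ1},
and the case $\e=0$ is \eqref{eq:SZ0}.\qed

\begin{rmk}
A path with $i$ up steps has $m-2i$ level steps. So Lemma~\ref{lem:rook} also
shows that its left-hand side is a combination of the polynomials
$x^i(1+x)^{m-2i}$ with coefficients in $\mathbb N[q]$. This is the
$\gamma$-positivity established in \cite[Theorems~1 and~2]{SZ16}.
\end{rmk}

\section{Crossings, nestings and the quintuple statistics}\label{sec:more}

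Crossings and nestings, whose path weights were found by
Corteel~\cite{Cor07}, can be seen in the same picture. Build any
$\sigma\in\Sym_n$ through the squares of the case $\e=0$, now allowing rooks
on the diagonal.

\begin{lem}\label{lem:cros}
If a rook placed in the $j$th of $r$ available cells is assigned $j-1$
nestings and $r-j$ crossings, then the totals over all rooks are $\nest\sigma$
and $\cros\sigma$.
\end{lem}

\begin{proof}
If the new row $k$ receives a rook, then $\sigma_k<k$, and the other available
cells are the $(k,\sigma_l)$ with $\sigma_l<k<l$. Such a cell precedes the
rook if $\sigma_l<\sigma_k<k<l$, and follows it if $\sigma_k<\sigma_l<k<l$.
If the new column $k$ receives a rook in row $i$, then $i\le\sigma_i=k$, and
the other available cells are the $(l,k)$ with $l\le k<\sigma_l$. Such a cell
precedes the rook if $l<i\le\sigma_i<\sigma_l$, and follows it if
$i<l\le\sigma_i<\sigma_l$. These are the four conditions defining nestings and
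crossings, and each pair that satisfies one of them is met once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JV}]
Repeat the proof of Lemma~\ref{lem:rook} with new weights: $1$ for a mark,
$-q^{\e-1}$ for an excedance, and $q$ for each available cell that follows the
rook in a new line. Table~\eqref{eq:table} becomes
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
1&-q^{\e-1}\cdot q^{1-\e}[h+\e]_q\\ \hline
{[h+\e]_q}&-q^{\e-1}[h+\e]_q[h]_q
\end{array}
\]
and the level steps cancel again. By \eqref{eq:scale} and
Lemma~\ref{lem:alt}, the total weight of $\Per_n$ is $0$ for $m$ odd and
$(-q^{\e-1})^{m/2}E_n(1,q)$ for $m$ even.

For $\e=0$ this is \eqref{eq:JV0}, by Lemma~\ref{lem:cros}. For $\e=1$ the
lines are added in the order row~$1$, column~$2$, row~$2$, \dots, column~$n$,
row~$n$. Transposition turns this into the order for $\e=0$, where row~$1$ has
no cells when it is added. Hence $\sigma$ has weight
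$(-1)^{\exc\sigma}q^{\cros\sigma^{-1}}$, and \eqref{eq:JV1} follows from
$\wex\sigma^{-1}=n-\exc\sigma$.
\end{proof}

We finish with the two quintuple statistics of \cite{SZ10}. Let $\des\sigma$
count the indices $i<n$ with $\sigma_i>\sigma_{i+1}$, and put
\[
\ndes\sigma=n-\des\sigma,\qquad
\MAD\sigma=\des\sigma+\pat{31}{2}\sigma+2\pat{2}{31}\sigma ;
\]
the latter statistic comes from \cite{CSZ97}. With $\sigma_{n+1}=n+1$, let
$\fmax\sigma$ count the letters $\sigma_i$, $i\le n$, that are smaller than
$\sigma_{i+1}$ and larger than every letter to their left.

\begin{thm}[Shin--Zeng]\label{thm:five}
For $n\ge1$, the polynomials
\[
\sum_{\sigma\in\Sym_n}
x^{\wex\sigma}y^{\fix\sigma}q^{\cros\sigma}p^{\nest\sigma}s^{\inv\sigma}
\quad\text{and}\quad
\sum_{\sigma\in\Sym_n}
x^{\ndes\sigma}y^{\fmax\sigma}q^{\pat{31}{2}\sigma}p^{\pat{2}{31}\sigma}
s^{\MAD\sigma}
\]
are both equal to
\[
M_n\bigl(xyp^hs^{2h}+(1+xq)s^h[h]_{q,ps};\ xs^{2h-1}[h]_{q,ps}^2\bigr).
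\]
\end{thm}

\begin{proof}
For the first sum, use the construction of Lemma~\ref{lem:cros}. A new line
with $r$ available cells has weight $s^r$ if it stays empty, and
$(ps)^{j-1}q^{r-j}$ if its $j$th available cell receives a rook. A rook in a
new column has a further factor $x$, or $xy$ if it is on the diagonal.
Table~\eqref{eq:table} becomes
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
s^{2h+1}&xs^h\bigl(q[h]_{q,ps}+y(ps)^h\bigr)\\ \hline
s^h[h]_{q,ps}&x[h]_{q,ps}^2
\end{array}
\]
which gives the stated $b_h$ and $\lambda_h$.

For the second sum, append $n+1$ and use slots as in the case $\e=0$ of
Lemma~\ref{lem:alt}. There are now four substitutions. With $h+1$ slots
present, $\slot k\slot$ and $k\slot$ are allowed in all $r=h+1$ slots and add
one to $\ndes$, while $\slot k$ and $k$ are allowed in the first $r=h$ slots
and add one to $\des$. As before, a letter put into the $j$th slot is the
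middle letter of $j-1$ patterns $\pat{31}{2}$ and $r-j$ patterns
$\pat{2}{31}$, which contribute $(qs)^{j-1}(ps^2)^{r-j}$. It is counted by
$\fmax$ exactly when the substitution is $k\slot$ and $j=1$. Summed over $j$,
the weights of $\slot k\slot$, $k\slot$, $\slot k$ and $k$ are
\[
xs^h[h+1]_{q,ps},\qquad xs^h\bigl(q[h]_{q,ps}+y(ps)^h\bigr),\qquad
s^h[h]_{q,ps},\qquad s^h[h]_{q,ps}.
\]
These substitutions change $h$ by $1$, $0$, $0$ and $-1$, so they give the
same $b_h$ and $\lambda_h$.
\end{proof}

\begin{rmk}
The equality of the two sums is the equidistribution asserted in
\cite[Theorem~8]{SZ10}. Flajolet's formula~\cite{Fla80},
\[
\sum_{m\ge0}M_m(b_h;\lambda_h)\,t^m
=\cfrac{1}{1-b_0t-\cfrac{\lambda_1t^2}{1-b_1t-\cfrac{\lambda_2t^2}{\ddots}}}\,,
\]
turns Lemma~\ref{lem:alt} and Theorem~\ref{thm:five} into the continued
fractions of \cite[Theorems~4 and~9]{SZ10}.
\end{rmk}

\end{document}
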